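# On the approximate completeness and undecidability of the contraction map proof method for holographic entropy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic entropy inequalities are usually proved by exhibiting a contraction map between two hypercubes. A valid inequality without such a map was recently found, but it acquires one when it is doubled. Does some multiple always suffice? We show that it does up to a small error, and that no algorithm can tell when the error is removable. A valid inequality with $M$ terms on the left and $N$ on the right has a contraction map once its right side is multiplied by any positive integer $k$ and its left side by $k+\lceil 8N\sqrt{Mk}\,\rceil$. On the other hand, for a fixed number of parties, it is undecidable whether any multiple of a valid inequality has a contraction map. The reason is that the contraction maps of a rescaled inequality can be forced to encode permutations obeying prescribed equations.

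## 1 Introduction

In the AdS/CFT correspondence [1], the entanglement of a boundary state is tied to the geometry of its bulk dual. For static states, the Ryu–Takayanagi (RT) formula [2] gives the entropy of a region $R$ at leading order as
$$S(R)=\frac{\mathrm{area}(\gamma_R)}{4G_N},$$
where $\gamma_R$ is the minimal bulk surface homologous to $R$. The entropy vectors that arise in this way form the holographic entropy cone (HEC) [3]. It is rational and polyhedral for each number of parties, and the linear inequalities valid on it are the holographic entropy inequalities (HEIs). The cone is known for up to five parties [3, 4]. Many six-party facets [5] and two infinite families of facets [6] have also been found.

These inequalities were proved with contraction maps [3], and it is natural to ask whether the method can miss any. Bao, Furuya and Naskar [7] stated that it cannot: an inequality written with unit coefficients should be valid exactly when it has a contraction map. They allowed the coefficients to be rescaled uniformly first.

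Grimaldi, Headrick, Hubeny and Shteyner [8] then found a valid inequality with unit coefficients and no contraction map. They also proved that every HEI has a *real* contraction map, whose values may be fractional. This is the closest earlier work. Their counterexample has an ordinary contraction map once it is doubled, so it does not decide what happens under rescaling.

One might expect rescaling simply to clear the denominators of a real contraction map. It does so in the target, but it also enlarges the domain, and the map must then be defined on many new bitstrings. In this paper we determine what rescaling can achieve. Three remarks fix the scope.

- We use contraction maps in the form of the main theorem of [7], with both sides expanded into unit terms and with ordinary Hamming distances. If the left-hand terms may keep weights while the right-hand terms are split, completeness follows from [8]. It is noted there that splitting left-hand terms need not preserve the existence of a map.
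- We work with the RT formula at leading order, through its graph models.
- The number of parties in our undecidability result is fixed but large, and we do not estimate it. The inequalities we construct are not claimed to be facets.

### Main Result and Organization

For an inequality $Q$ of the form $\mathrm{LHS}\ge\mathrm{RHS}$, let $Q[k',k]$ denote $k'\,\mathrm{LHS}\ge k\,\mathrm{RHS}$ expanded into unit terms, and let $kQ=Q[k,k]$.

**Theorem 4.1.**

*(a) Let $Q$ have $M$ unit terms on the left and $N$ on the right. Suppose that $\lambda\,\mathrm{LHS}\ge\mathrm{RHS}$ is valid, where $0<\lambda\le1$. Then $Q[k',k]$ has a contraction map for all positive integers $k,k'$ with*
$$k'\ge\lambda k+8N\sqrt{Mk}.$$

*(b) For every recursively enumerable set $\mathcal H$ of positive integers, there are a number $n$ and a computable sequence $Q_1,Q_2,\dots$ of valid $n$-party HEIs such that some multiple of $Q_m$ has a contraction map if and only if $m\in\mathcal H$.*

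Part (a) is a completeness theorem for ordinary contraction maps. In particular, every inequality in the interior of the cone of HEIs has a contraction map after an explicit rescaling. Part (b) shows that on the boundary of that cone completeness fails even with rescaling, and that the failure is undecidable. Validity itself is decidable by linear programming.

For (a), we round a real contraction map by letting its components move one at a time. For (b), we build inequalities whose real contraction maps contain doubly stochastic matrices, and whose ordinary contraction maps contain permutation matrices with prescribed products. The real conditions can always be met. The permutations can be made to describe a halting computation.

Section 2 reviews the method and rewrites it on grids. Section 3 explains the mechanism through three examples. Section 4 proves the theorem, and section 5 discusses its consequences.

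## 2 Review of the Contraction Map Proof Method

Consider parties $A_1,\dots,A_n$ and a purifier $A_{n+1}$. By repeating terms, any candidate inequality with integer coefficients takes the form
$$Q:\qquad\sum_{u=1}^M S(P_u)\ge\sum_{v=1}^N S(R_v),\qquad P_u,R_v\subseteq\{A_1,\dots,A_n\}.$$
We write $\|\cdot\|$ for the $\ell^1$ norm and $t_+=\max(t,0)$. We also put $\mathrm{cl}(t)=\min(t_+,1)$.

### 2.1 Graphs and contraction maps

By [3], an inequality is a valid HEI if and only if it holds on every graph with nonnegative edge weights and terminals $A_1,\dots,A_{n+1}$. Here $S(R)$ is the least weight of a cut separating $R$ from the other terminals.

The *occurrence bitstrings* $x_i\in\{0,1\}^M$ and $y_i\in\{0,1\}^N$ record which of the $P_u$ and $R_v$ contain $A_i$.

**Definition 2.1 (Contraction map).** A contraction map for $Q$ is a map $f:\{0,1\}^M\to\{0,1\}^N$ with $f(x_i)=y_i$ for all $i$ and $\|f(x)-f(x')\|\le\|x-x'\|$ for all $x,x'$.

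Such a map proves $Q$ [3]. This is a special case of the following result of [8], for which we include a short proof.

**Theorem 2.1 (Real contraction maps [8]).** *Let $\lambda>0$. The inequality $\lambda\,\mathrm{LHS}\ge\mathrm{RHS}$ is valid if and only if there is a map $f:\{0,1\}^M\to[0,1]^N$ with $f(x_i)=y_i$ and $\|f(x)-f(x')\|\le\lambda\|x-x'\|$.*

*Proof.* Given $f$ and a graph, label each vertex by the bitstring $x$ recording its side of a minimum cut for each $P_u$. For $0\le t<1$, the vertices with $f_v(x)>t$ form a cut for $R_v$. Integrating the weights of these cuts over $t$ and summing over $v$ gives $\mathrm{RHS}\le\lambda\,\mathrm{LHS}$.

Conversely, suppose that the inequality is valid. Testing it on a single edge shows that $x_i=x_j$ implies $y_i=y_j$. Put any probability weights on the edges of $\{0,1\}^M$ and place the terminal $A_i$ at $x_i$. If several parties share a bitstring, place one there and leave the others isolated.

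The coordinate cuts give $\mathrm{LHS}\le1$. Minimum cuts for the $R_v$ therefore define a map with $f(x_i)=y_i$ whose average edge stretch is $\mathrm{RHS}\le\lambda$. The stretch of an edge is convex in $f$, so the minimax theorem gives one real map that stretches every edge by at most $\lambda$. ∎

Our constructions may produce empty terms, or terms that appear on both sides. Empty terms can clearly be deleted. The same holds for common terms, as noted in [9].

**Lemma 2.1.** *Cancelling a term common to both sides does not affect the existence of a contraction map.*

*Proof.* To add a common term, append the identity on one bit. To cancel one, write the map as $(g(x,b),h(x,b))$, where $b$ and $h$ are the bits of that term. Call $b$ fixed for $x$ if $h(x,b)=b$. Unless exactly one bit is fixed, $h(x,0)\ne h(x,1)$, and so $g(x,0)=g(x,1)$.

Define $\tilde g(x)=g(x,b)$, using a fixed bit if there is one. If $x$ and $x'$ have fixed bits $b$ and $b'$, then $|b-b'|$ cancels from the contraction condition. Otherwise we may take $b=b'$. Hence $\tilde g$ is a contraction, and it has the required values on the occurrence bitstrings. ∎

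### 2.2 Grids from bitstrings and bitstrings from grids

Let $\mathbb I_D=\{0,1,\dots,D\}$. A *grid* is a product of such sets. A *contraction* on a grid is a vector-valued map that does not increase $\ell^1$ distances, and it suffices to check this on edges. It is *integral* if its values have integer coordinates.

**Lemma 2.2.** *Let $\zeta_i\in\prod_j\mathbb I_{D_j}$ and $q_i\in\prod_l\mathbb I_{E_l}$ for $1\le i\le n+1$, with $\zeta_{n+1}=0$ and $q_{n+1}=0$. Let $Q$ have the left-hand terms $\{A_i:\zeta_i^j\ge\theta\}$ for all $j$ and $1\le\theta\le D_j$. Let it have the right-hand terms $\{A_i:q_i^l\ge\theta\}$ for all $l$ and $1\le\theta\le E_l$.*

1. *$KQ$ has a contraction map if and only if there is an integral contraction $F$ on $\prod_j\mathbb I_{KD_j}$ with $F(K\zeta_i)=Kq_i$ for all $i$.*
2. *$Q$ is valid if there is a real contraction on $\prod_j\mathbb I_{D_j}$ with $F(\zeta_i)=q_i$ for all $i$.*

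*Proof.* Summing a block of coordinates is a contraction. So is the unary encoding $z\mapsto(\mathrm{cl}(z),\mathrm{cl}(z-1),\dots)$, which sends integers to bitstrings. Applied block by block, these maps exchange the occurrence bitstrings of $KQ$ with the points $K\zeta_i$ and $Kq_i$. Composing with them proves the first claim. The second follows in the same way from Theorem 2.1. ∎

In particular, $Q[k',k]$ has a contraction map exactly when there is an integral contraction on $\mathbb I_{k'}^M$ sending each $k'x_i$ to $ky_i$.

## 3 Lessons from Simple Scenarios

The three examples in this section motivate the proof, which does not depend on them.

### 3.1 An Inequality Repaired by Doubling

The counterexample of [8] is
$$S(A)+S(B)+S(C)+S(ABC)\ge S(AB)+S(AC).$$
The bitstring $0001$ is adjacent to all four occurrence bitstrings, whose images are $11$, $10$, $01$ and $00$. No bitstring is within distance one of all four, but the point $(\frac12,\frac12)$ is. Twice this inequality is a sum of subadditivity and Araki–Lieb inequalities, so it has a contraction map.

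This obstruction sits at a corner of the grid, where rescaling can remove it. The obstructions we need lie in the interior.

### 3.2 Strong Subadditivity and Permutations

The contraction map for strong subadditivity is $(x_1,x_2)\mapsto(x_1\wedge x_2,\,x_1\vee x_2)$. After rescaling by $L$, the four corners of $\mathbb I_L^2$ are still prescribed, but the interior is not. Each permutation $\pi$ of $\{1,\dots,L\}$ gives a solution $(I,\,z_1+z_2-I)$, where
$$I(z_1,z_2)=\#\{i\le z_1:\pi(i)\le z_2\}.$$
The interior of a square can therefore store a permutation that its corners do not detect.

There are other solutions. The general integral one is a discrete quasi-copula, whose mixed differences form an alternating sign matrix [10]. Over the reals, the partial sums of any doubly stochastic matrix also work.

### 3.3 Three Faces of a Cube

Place $L$ points in $\{1,\dots,L\}^3$, with exactly one in each coordinate plane. Their three projections are permutation matrices satisfying $X_{12}X_{23}=X_{13}$. In section 4.3 we impose linear conditions whose integral solutions all have this form. In particular, the entries $-1$ of an alternating sign matrix are excluded.

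The real solutions are far less rigid. By spreading each point evenly along the third direction, we can combine any $X_{12}$ with the constant matrices $X_{13}=X_{23}=(1/L)$.

Now take two such cubes that share $X_{13}$ and $X_{23}$. Require the first $X_{12}$ to preserve each third of $\{1,\dots,L\}$, and the second to move every element out of its third. A real solution exists. An integral solution exists at no scale, because the two matrices would have to be equal.

## 4 Main theorem

**Theorem 4.1 (Approximate completeness and undecidability).**

*(a) Let $Q$ have $M$ unit terms on the left and $N$ on the right. Suppose that $\lambda\,\mathrm{LHS}\ge\mathrm{RHS}$ is valid, where $0<\lambda\le1$. Then $Q[k',k]$ has a contraction map for all positive integers $k,k'$ with $k'\ge\lambda k+8N\sqrt{Mk}$.*

*(b) For every recursively enumerable set $\mathcal H$ of positive integers, there are a number $n$ and a computable sequence $Q_1,Q_2,\dots$ of valid $n$-party HEIs such that some multiple of $Q_m$ has a contraction map if and only if $m\in\mathcal H$.*

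**Corollary 4.1.** *$Q$ is valid if and only if $Q[k+\lceil8N\sqrt{Mk}\,\rceil,k]$ has a contraction map for every $k$. If the hypothesis of (a) holds with $\lambda<1$, then $kQ$ has a contraction map for every $k\ge64MN^2/(1-\lambda)^2$. Such a $\lambda$ exists whenever $Q$ is strict on all nonzero holographic entropy vectors.*

*Proof.* The first two claims follow from (a), with the converse in the first obtained by letting $k\to\infty$. For the last, $\mathrm{LHS}-\mathrm{RHS}$ has a positive minimum on the compact set of unit vectors of the HEC, and $\mathrm{LHS}$ is bounded there. ∎

**Corollary 4.2.** *There is an $n_0$ such that the following hold for every $n\ge n_0$.*

1. *No algorithm decides whether a given valid $n$-party HEI has a multiple with a contraction map.*
2. *Among the $n$-party HEIs that have one, the least multiplier is bounded by no computable function of $M+N$.*
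3. *These HEIs are not the integer points of any finitely generated rational cone.*

*Proof.* Apply (b) to an undecidable $\mathcal H$, and add unused parties if necessary. A computable bound would decide $\mathcal H$ by exhaustive search. A finite list of generators would decide it by linear programming. ∎

We prove (a) in section 4.1. The proof of (b) consists of three reductions, given in sections 4.2–4.4.

### 4.1 Mathematical proof of approximate completeness

Rounding a real contraction down can fail, because one step may change several rounded components at once. We first construct a real contraction in which each step changes only one component.

Take $f$ from Theorem 2.1, and let $\hat f_v$ be the multilinear extension of $f_v$ to $[0,1]^M$. Let $\rho_{uv}$ be the multilinear extension of $x\mapsto|f_v(x)-f_v(x\oplus e_u)|$. Then
$$|\partial_u\hat f_v|\le\rho_{uv},\qquad\sum_v\rho_{uv}\le\lambda .$$
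For fixed $u$, any sum of distinct $\rho_{uv}$ is multilinear with values in $[0,1]$. It is therefore $1$-Lipschitz in the $\ell^1$ norm.

Set
$$p=\lceil\sqrt{2Mk}\,\rceil,\qquad b=\frac kp,\qquad\delta=\frac Mp,$$
$$s=\lceil2b\delta\rceil,\qquad B=\lfloor b\lambda+N(2b\delta+1)\rfloor,\qquad k_0=p(B+Ns).$$
Then
$$k_0\le\lambda k+\frac{4NMk}{p}+2Np\le\lambda k+4\sqrt2\,N\sqrt{Mk}+2N\le\lambda k+8N\sqrt{Mk}.$$
It suffices to treat $k'=k_0$, since further left-hand terms can be ignored.

Divide the $k_0$ steps along each axis of $\mathbb I_{k_0}^M$ into $p$ rounds. A round consists of $B$ *working steps*, followed by $s$ *clock steps* of each type $v=1,\dots,N$.

At a point $z$, let $t_{uj}\in\mathbb I_B$ count the working steps of round $j$ that lie below $z_u$. Let $\xi^v_u$ be the number of clock steps of type $v$ below $z_u$, divided by $ps$. The vector $\xi^v\in[0,1]^M$ serves as an estimate of the position for component $v$ alone.

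For $\xi\in[0,1]^M$, define
$$\alpha_{uv}(\xi)=b\sum_{v'<v}\rho_{uv'}(\xi)+(v-1)(2b\delta+1),\qquad\beta_{uv}(\xi)=b\big(\rho_{uv}(\xi)+\delta\big).$$
The *window* $[\alpha_{uv},\alpha_{uv}+\beta_{uv}]$ is always contained in $[0,B]$. Put
$$\eta^v_u=\frac1p\sum_{j=1}^p\mathrm{cl}\left(\frac{t_{uj}-\alpha_{uv}(\xi^v)}{\beta_{uv}(\xi^v)}\right),\qquad F_v(z)=k\,\hat f_v(\eta^v).$$
Completed rounds contribute $1$ to the sum, and rounds not yet begun contribute $0$. At a corner $z=k_0x$ we thus have $\eta^v=x$ and $F(z)=kf(x)$.

Fix an edge of the grid, and interpolate the $t_{uj}$ and $\xi^v$ linearly along it. For each $u$, both ends of the edge lie in a common round $j_u$. All the vectors $\xi^v$ and $\eta^v$ then stay in the box $\prod_u[(j_u-1)/p,\,j_u/p]$, whose diameter is $\delta$. The Lipschitz property gives
$$b\,|\partial_u\hat f_v(\eta^v)|\le\beta_{uv}(\xi^v),\tag{4.1}$$
$$\alpha_{u,v+1}(\xi^{v+1})\ge\alpha_{uv}(\xi^v)+\beta_{uv}(\xi^v)+1.\tag{4.2}$$

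*Working steps.* A working step in direction $u$ raises one $t_{uj}$ by $1$ and leaves the clocks fixed. By (4.2) it meets the interior of at most one window, say that of $v$. Only $\eta^v_u$ changes, and by at most $1/(p\beta_{uv})$. By (4.1), $F_v$ changes by at most $1$.

*Clock steps.* A clock step of type $v$ moves only $\xi^v$, by a distance $1/(ps)$, so it affects only $F_v$. Along the edge, each $\alpha_{uv}$ and $\beta_{uv}$ changes at rate at most $b/(ps)$. Hence $\eta^v_u$ changes at rate at most $2b/(p^2s\beta_{uv})$. By (4.1), $F_v$ changes at rate at most
$$\frac{2bM}{ps}=\frac{2b\delta}{s}\le1 .$$

Every step therefore changes at most one component of $F$, by at most $1$. The same is true of $\lfloor F\rfloor$, which is thus an integral contraction sending $k_0x_i$ to $ky_i$. Lemma 2.2 completes the proof of (a). ∎

### 4.2 Inequalities from linear systems

We next show that an inequality can impose linear equations between contractions at every point of a three-dimensional grid.

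**Definition 4.1 (Frame).** A frame is a contraction $\varphi:\{0,1\}^3\to\{0,1\}^3$ that sends some antipodal pair to an antipodal pair. A *realization* of size $L$ is a contraction $F:\mathbb I_L^3\to\mathbb R^3$ with $F(Lx)=L\varphi(x)$ for all $x\in\{0,1\}^3$.

**Lemma 4.1.** *Let $\varphi$ be a frame. Suppose that a contraction on $\mathbb I_L^3$ has corner values $(L\varphi(x),\kappa)$, where $\kappa$ is a constant vector. Then it has the form $(F,\kappa)$, where $F$ is a realization with values in $[0,L]^3$. If $\varphi$ fixes $000$ and $111$, the components of $F$ are nondecreasing and add up to $z_1+z_2+z_3$.*

*Proof.* Every edge lies on a path of length $3L$ between the two antipodal corners. The images of these corners are at distance $3L$. Along the path, each coordinate is therefore monotone and each step has length exactly $1$. ∎

**Definition 4.2 (System).** A system consists of a finite family of frames $\varphi_g$, a positive integer $T$, and finitely many conditions of two kinds.

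- A *link* consists of distinct indices $g,h$ and vectors $\sigma,\sigma'\in\{\pm1\}^3$ such that $\sigma\cdot\varphi_g-\sigma'\cdot\varphi_h$ is a constant $\gamma$ on $\{0,1\}^3$.
- A *mark* consists of an index $g$ and points $\zeta,q\in\mathbb I_T^3$.

A *solution at scale $K$* is a family of realizations $F_g$ of size $L=KT$. It must satisfy $\sigma\cdot F_g-\sigma'\cdot F_h=\gamma L$ everywhere for each link, and $F_g(K\zeta)=Kq$ for each mark.

**Lemma 4.2.** *From a system one can compute an inequality $Q$ with the following properties.*

1. *$KQ$ has a contraction map if and only if the system has an integral solution at scale $K$.*
2. *$Q$ is valid if the system has a real solution at scale $1$.*
3. *The number of parties depends only on the numbers of frames, links and marks.*

*Proof.* By complementing components, and adjusting the signs and marks to match, we may assume that $\varphi_g(000)=000$ for all $g$. Then every $\gamma$ is zero.

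*Step 1: replacing links by inequalities.* Replace each link by a cycle $g_0,\dots,g_7$ with $g_0=g$ and $g_4=h$. The other six indices are new copies of the frame $\varphi_g$. Give $g_4$ the sign vector $\sigma'$ and the others $\sigma$, and let $s_j$ be the resulting signed sum of $F_{g_j}$. Impose
$$s_0\le s_1\le\dots\le s_7\le s_0\tag{4.3}$$
at every point. This implies the link. Conversely, a solution of the link satisfies (4.3) with equalities if we copy $F_g$ to the new frames.

Call the frames $g_1,g_3,g_5,g_7$ of each cycle *odd*, and all other frames *even*. Let $\Lambda$ be the graph on the even frames with one edge for each odd frame, joining its two neighbours. It is simple and bipartite, since each edge joins an original frame to a new one.

*Step 2: replacing inequalities by distances.* Give each frame $g$ its own set $\mathcal C_g$ of three target coordinates. We define a bitstring $\kappa_g$ for each frame. For every inequality $\sigma\cdot F_g\le\sigma'\cdot F_h$ between neighbours in (4.3), set
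$$\kappa_h=\frac{1-\sigma}{2}\ \text{ on }\mathcal C_g,\qquad\kappa_g=\frac{1+\sigma'}{2}\ \text{ on }\mathcal C_h.$$
All remaining entries are zero. Then append, for each $g$, further coordinates on which only $\kappa_g$ is $1$, so that all the $\kappa_g$ have the same weight $\omega\ge1$. Let $C$ be the total number of coordinates.

Put $G_g=F_g+L\kappa_g\in[0,L]^C$, with $F_g$ placed on $\mathcal C_g$. Neighbours have opposite parity, so their bitstrings $\kappa_g,\kappa_h$ have disjoint supports. Summing coordinate by coordinate gives
$$\|G_g(z)-G_h(z)\|=2\omega L+\sigma\cdot F_g(z)-\sigma'\cdot F_h(z).\tag{4.4}$$
Each inequality in (4.3) thus says that the corresponding distance is at most $2\omega L$.

*Step 3: the inequality.* Let $D=C+2\omega$. Take the grid with coordinates $z\in\mathbb I_L^3$ and $w_g\in\mathbb I_{DL}$ for each even $g$. The target is $[0,L]^C\times[0,CL]$.

For even $g$, put $W_g=DL\,e_g$ and $d_g=0$. For odd $h$ with neighbours $g,g'$, put $W_h=DL(e_g+e_{g'})$ and $d_h=CL$. Prescribe the values
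$$(Lx,W_g)\mapsto\big(L\varphi_g(x)+L\kappa_g,\ d_g\big)\quad\text{for every frame }g\text{ and }x\in\{0,1\}^3,$$
$$(K\zeta,W_g)\mapsto\big(Kq+L\kappa_g,\ 0\big)\quad\text{for every mark},\qquad\qquad(0,0)\mapsto0 .$$
The data at scale $K$ are $K$ times the data at scale $1$. Lemma 2.2 turns them into an inequality $Q$ with one party for each prescribed point, the origin being the purifier. This proves the third claim.

*Step 4: a contraction gives a solution.* By Lemma 4.1, a contraction with these values restricts to $(G_g,d_g)$ on the layer $w=W_g$, for some realization $F_g$. Neighbouring layers are at distance $CL+2\omega L$, and their last coordinates differ by $CL$. Hence $\|G_g-G_h\|\le2\omega L$, and (4.4) gives (4.3). The marks hold by construction.

*Step 5: interpolating between neighbours.* Now suppose that a real or integral solution is given. Neighbours then satisfy $\|G_g-G_h\|=2\omega L$ everywhere. We construct a contraction on $\mathbb I_L^3\times\mathbb I_{2\omega L}$, with values in $[0,L]^C$, that starts at $G_g$ and ends at $G_h$.

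For a vector $y\ge0$ and a number $t\ge0$, define
$$m(y,t)_j=\min\{y_j,\ (y_1+\dots+y_j-t)_+\}.$$
Each component is nondecreasing in $y$ and nonincreasing in $t$, and the components add up to $(\|y\|-t)_+$. It follows that $m$ is a contraction in $(y,t)$.

Consider the vertex of $[0,L]^C$ that equals $L\kappa_h$ on $\mathcal C_g$ and $L\kappa_g$ elsewhere. Reflect coordinates so that this vertex becomes the origin. Then $G_g(z)$ and $G_h(z)$ become nonnegative vectors $y(z)$ and $y'(z)$, supported on and off $\mathcal C_g$ respectively. They satisfy $\|y\|+\|y'\|=2\omega L$. Set
$$H(z,\tau)=m(y(z),\tau)+m(y'(z),2\omega L-\tau).$$
This equals $y$ at $\tau=0$ and $y'$ at $\tau=2\omega L$. The first term vanishes when $\tau\ge\|y\|$, and the second vanishes when $\tau\le\|y\|$.

Along an edge of the grid, interpolate $(y,y',\tau)$ linearly. The relation $\|y\|+\|y'\|=2\omega L$ persists, and $\tau-\|y\|$ is affine. The edge therefore splits into at most two pieces. On each piece one term vanishes and the other moves at speed at most $1$. Thus $H$ is a contraction, and we undo the reflection.

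For an odd frame $h$ with neighbours $g,g'$, concatenate two such interpolations. This gives a contraction $H_h(z,\tau)$ for $|\tau|\le2\omega L$, equal to $G_g$, $G_h$ and $G_{g'}$ at $\tau=-2\omega L$, $0$ and $2\omega L$ respectively.

*Step 6: filling the grid.* For $y\in[0,L]^C$ and $0\le t\le CL$, let
$$\Phi(y,t)_j=\min\{y_j,\ (t-(j-1)L)_+\}.$$
As $t$ grows, at most one component changes at a time. So $\Phi$ is a contraction, with $\Phi(y,0)=0$ and $\Phi(y,CL)=y$.

Write $\bar w_g=(w_g-2\omega L)_+$. On the axis of $w_g$, define the map to be $(\Phi(G_g(z),\bar w_g),0)$. On the square spanned by the two neighbours $g,g'$ of an odd frame $h$, define it to be
$$\Big(\Phi\big(H_h(z,\tau),\ \max(\bar w_g,\bar w_{g'})\big),\ \min(\bar w_g,\bar w_{g'})\Big),$$
where $\tau=\min(w_{g'},2\omega L)-\min(w_g,2\omega L)$.

A step in $w_g$ or $w_{g'}$ changes just one of $\tau$, the maximum and the minimum, and changes it by $1$. So this is a contraction. It agrees with the formula on the axis $w_{g'}=0$, because there either $\bar w_g=0$ or $\tau=-2\omega L$. The other axis is similar. At $W_h$ it equals $(G_h,CL)$, so all the prescribed values are attained.

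It remains to retract the whole $w$-grid onto these axes and squares. For each pair $g,g'$ not adjacent in $\Lambda$, apply in turn the contraction
$$(w_g,w_{g'})\mapsto\big((w_g-w_{g'})_+,\ (w_{g'}-w_g)_+\big).$$
This fixes the axes and squares, increases no coordinate, and makes one of $w_g,w_{g'}$ zero. After all pairs are treated, the support of $w$ is a clique of $\Lambda$, so it is empty, a vertex or an edge. (This is a simple instance of the retractions onto median graphs in [11].)

Each grid edge is sent to a point, or to an edge in one axis or square. Composing with the retraction therefore gives a contraction on the whole grid. All the formulas in steps 5 and 6 preserve integrality, so Lemma 2.2 gives the first two claims. ∎

### 4.3 Linear systems from permutations

Permutations act on the right, and we identify them with their matrices.

**Definition 4.3 (Permutation problem).** A permutation problem consists of finitely many variables and finitely many equations between words in them and their inverses. Some variables also carry a rational *agreement* $\alpha\in[0,1]$.

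A *solution of degree $L$*, where $3$ divides $L$, assigns permutations of $\{1,\dots,L\}$ that satisfy the equations. Divide this set into three consecutive thirds. A variable with agreement $\alpha$ must send exactly $\alpha L/3$ elements of each third into that same third, and $(1-\alpha)L/6$ elements into each of the other two.

**Lemma 4.3.** *Let $d$ be a common denominator of the agreements of a permutation problem, and let $T=6d$. One can compute a system that has a real solution at scale $1$, and that has an integral solution at scale $K$ if and only if the problem has a solution of degree $KT$. Its numbers of frames, links and marks do not depend on the values of the agreements.*

*Proof.*

*Step 1: three copies of each variable.* By adding variables, we may assume that every equation reads $ab=c$. We may also assume that there is a variable $e$ with agreement $1$, and that $ae=a$ and $ea=a$ are equations for every variable $a$.

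Replace each variable $a$ by three *letters* $a_{12},a_{23},a_{13}$. We seek a permutation matrix $X(\ell)$ for each letter $\ell$ such that
$$X(a_{12})X(b_{23})=X(c_{13})\quad\text{for each equation }ab=c,\tag{4.5}$$
and such that $X(a_{12})$ has the agreement of $a$, if there is one. This encoding is the one behind Dowling geometries, as used in [12].

The new problem is equivalent to the old one. In one direction, use the same matrix for all three letters. In the other, put $E=X(e_{12})$, $E'=X(e_{23})$ and $\rho_a=X(a_{12})E^{-1}$. The equations $ae=a$ and $ea=a$ give
$$X(a_{13})=\rho_aEE',\qquad X(a_{23})=E^{-1}\rho_aEE'.$$
Thus (4.5) becomes $\rho_a\rho_b=\rho_c$. Since $E$ preserves each third, $\rho_a$ has the required agreement.

*Step 2: the system.* For $\epsilon\in\{0,1,2,3\}$, let $x^\epsilon$ be $x$ with its $\epsilon$-th bit flipped, where $x^0=x$. Similarly, $z^\epsilon$ is $z$ with $z_\epsilon$ replaced by $L-z_\epsilon$. Let $uv$ range over $12,23,13$, and let $w$ be the remaining index.

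For each letter $\ell$ of type $uv$ and each $\epsilon$, take the frame $V(\ell,\epsilon)$ with components
$$(I,O,Z)=\big(x^\epsilon_u\wedge x^\epsilon_v,\ \ x^\epsilon_u\vee x^\epsilon_v,\ \ x^\epsilon_w\big).$$
For each equation, each $uv$ and each $\epsilon$, take the frame $U(uv,\epsilon)$ with components
$$(J,O',Y)=\big(x^\epsilon_1\wedge x^\epsilon_2\wedge x^\epsilon_3,\ \ x^\epsilon_u\vee x^\epsilon_v,\ \ (x^\epsilon_u\wedge x^\epsilon_v)\vee x^\epsilon_w\big).$$
In both cases the components are monotone in $x^\epsilon$ and add up to $x^\epsilon_1+x^\epsilon_2+x^\epsilon_3$, so these are frames. We use the same symbols for the components of their realizations.

There are three kinds of links.

- **(L1)** For $\epsilon\ne0$, link $O-I+Z$ in $V(\ell,0)$ to a signed sum in $V(\ell,\epsilon)$. This sum is $I-O+Z$ if $\epsilon\in\{u,v\}$, and $O-I-Z$ if $\epsilon=w$. In both cases $\gamma=1$.
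- **(L2)** Link $O'-J-Y$ in $U(uv,\epsilon)$ to $O-I-Z$ in $V(\ell,\epsilon)$, where $\ell$ is the letter of type $uv$ in the equation. Here $\gamma=0$.
- **(L3)** Link $J-O'-Y$ in $U(12,\epsilon)$ to the same sum in $U(13,\epsilon)$ and in $U(23,\epsilon)$, for the same equation. Again $\gamma=0$.

If $a$ has agreement $\alpha$, put four marks on $V(a_{12},0)$, one for each $i,j\in\{1,2\}$:
$$\zeta=\Big(\frac{iT}3,\frac{jT}3,0\Big),\qquad q=\Big(\nu_{ij},\ \frac{(i+j)T}3-\nu_{ij},\ 0\Big),$$
$$\nu_{ij}=\min(i,j)\frac{\alpha T}3+\big(ij-\min(i,j)\big)\frac{(1-\alpha)T}6 .$$
The number $\nu_{ij}$ is the sum of the required block sums over the first $i\times j$ blocks, at degree $T$. All these coordinates are integers in $\mathbb I_T$.

*Step 3: constructing solutions.* Suppose that each letter has a doubly stochastic $L\times L$ matrix, with the block sums required by the agreements. Suppose also that each equation has a nonnegative weight $\mu$ on $\{1,\dots,L\}^3$ whose two-dimensional marginals are the matrices of its three letters. For each frame $\varphi$ belonging to the equation or to one of its letters, put
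$$F(z)=\sum_\theta\mu(\theta)\,\varphi\big(\mathbf 1[z_1\ge\theta_1],\,\mathbf 1[z_2\ge\theta_2],\,\mathbf 1[z_3\ge\theta_3]\big).$$
A step in $z$ affects a set of $\theta$ of total weight $1$, so $F$ is a realization. For $V(\ell,\epsilon)$ it depends only on the matrix of $\ell$, so it is well defined. The two frames of any link can be computed with the same $\mu$, so the links hold. The marks hold because of the block sums.

Given permutations satisfying (4.5), take
$$\mu(\theta)=X(a_{12})_{\theta_1\theta_2}\,X(b_{23})_{\theta_2\theta_3}.$$
This gives an integral solution.

For a real solution, give each letter $a_{12}$ with agreement $\alpha$ the entries $3\alpha/L$ on the diagonal blocks and $3(1-\alpha)/(2L)$ elsewhere. Give every other letter the constant matrix $(1/L)$. Then $\mu(\theta)=X(a_{12})_{\theta_1\theta_2}/L$ has the required marginals, whatever the equations are.

*Step 4: matrices from an integral solution.* Conversely, take an integral solution. By Lemma 4.1, the components of each realization are nondecreasing in $z^\epsilon$ and add up to $z^\epsilon_1+z^\epsilon_2+z^\epsilon_3$. A component that is $0$ at the top corner of a face, or $L$ at its bottom corner, is therefore constant on that face.

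In $V(\ell,\epsilon)$, the component $Z$ is $0$ on the face $z^\epsilon_w=0$ and $L$ on the opposite face. Hence $Z=z^\epsilon_w$ and $I+O=z^\epsilon_u+z^\epsilon_v$. It follows that $I$, which we now write as $I^\epsilon_\ell$, is independent of $z_w$. It vanishes when $z^\epsilon_u=0$ and equals $z^\epsilon_v$ when $z^\epsilon_u=L$, and likewise with $u,v$ exchanged.

The mixed differences
$$X(\ell)_{ij}=I^0_\ell(i,j)-I^0_\ell(i-1,j)-I^0_\ell(i,j-1)+I^0_\ell(i-1,j-1)$$
therefore form an integer matrix whose row and column sums are all $1$. The marks give it the required block sums. The links (L1) reduce to
$$I^u_\ell=z_v-I^0_\ell,\qquad I^v_\ell=z_u-I^0_\ell,\qquad I^w_\ell=I^0_\ell .\tag{4.6}$$

*Step 5: the matrices are permutations.* Fix an equation, and index its three letters by their types. By (L2), the component $O'$ of $U(uv,\epsilon)$ equals $z^\epsilon_u+z^\epsilon_v-I^\epsilon_{uv}$. By (L3), the three frames $U(uv,\epsilon)$ have the same first component $J^\epsilon$.

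Let $\epsilon\in\{0,3\}$, and let $\Delta$ denote the difference between $z_1=i$ and $z_1=i-1$. In $U(12,\epsilon)$, the differences of the three components are nonnegative and add up to $1$. Hence
$$\Delta J^\epsilon\le1-\Delta O'=\Delta I^\epsilon_{12}.$$
In the same way, $U(13,\epsilon)$ gives $\Delta J^\epsilon\le\Delta I^\epsilon_{13}$. By integrality both bounds are $0$ or $1$, so
$$\Delta J^\epsilon\le\Delta I^\epsilon_{12}\,\Delta I^\epsilon_{13}.\tag{4.7}$$

On the face $z_1=0$ we have $J^\epsilon=0$. On the face $z_1=L$, the component $Y$ of $U(23,\epsilon)$ equals $L$, and so $J^\epsilon=I^\epsilon_{23}$ there.

Fix $z_2,z_3$, and put $p_i=\Delta I^0_{12}$ and $q_i=\Delta I^0_{13}$. Sum (4.7) over $i$, using (4.6) when $\epsilon=3$. We obtain
$$I^0_{23}\le\sum_ip_iq_i,\qquad z_2-I^0_{23}\le\sum_ip_i(1-q_i).$$
Since $\sum_ip_i=z_2$, both are equalities. Taking mixed differences in $z_2$ and $z_3$ gives the first of the identities
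$$X_{23}=X_{12}^{\mathsf T}X_{13},\qquad X_{13}=X_{12}X_{23},\qquad X_{12}=X_{13}X_{23}^{\mathsf T}.$$
The other two follow by permuting the three directions in this argument. Together they give
$$X_{12}X_{12}^{\mathsf T}X_{12}=X_{12}X_{12}^{\mathsf T}X_{13}X_{23}^{\mathsf T}=X_{12}X_{23}X_{23}^{\mathsf T}=X_{13}X_{23}^{\mathsf T}=X_{12}.$$

Thus $X_{12}X_{12}^{\mathsf T}$ is an orthogonal projection, and every row of $X_{12}$ has Euclidean norm at most $1$. Its rows are integer vectors with sum $1$, so each is a standard basis vector. Its columns also have sum $1$, so it is a permutation matrix. By symmetry so are $X_{13}$ and $X_{23}$, and (4.5) holds. ∎

**Remark 1.** Take one variable $a$, with the equation $aa=a$ and agreement $0$. This problem has no solution. Lemmas 4.2 and 4.3 therefore already give an explicit valid HEI none of whose multiples has a contraction map.

### 4.4 Permutations from computations

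Each input must be specified by changing only agreements, so that the number of parties stays fixed. We encode it in two densities of a periodic tiling.

A *tile set* is a finite set with matching rules for horizontal and vertical neighbours. By Berger's theorem [13], there is an *aperiodic* tile set, which tiles $\mathbb Z^2$ but has no doubly periodic tiling. The next lemma adapts the standard proof that periodic tiling is undecidable [14, 15].

**Lemma 4.4.** *For every recursively enumerable set $\mathcal H$ of positive integers, there is a tile set with two subsets $\mathcal T_1,\mathcal T_2$ having the following property. The pairs of densities of $\mathcal T_1,\mathcal T_2$ in doubly periodic tilings are exactly the pairs $(1/m,1/m^2)$ with $m\in\mathcal H$.*

*Proof.* We give local rules in several layers. Taking overlapping blocks as tiles turns them into rules for neighbours. Throughout, we consider doubly periodic configurations.

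*Lattices.* A lattice layer uses three bits to select certain columns, rows and northeast diagonals. A cell on a selected column and a selected row must lie on a selected diagonal. A cell on a selected diagonal must lie on a selected column if and only if it lies on a selected row.

Suppose that the sets $\mathcal V$ and $\mathcal R$ of selected columns and rows are nonempty. The rules give $\mathcal V-i=\mathcal R-j$ for all $i\in\mathcal V$ and $j\in\mathcal R$. This common set is then a subgroup of $\mathbb Z$, so the lines form a square lattice. Every square lattice is allowed. We use two such layers, *coarse* and *fine*, and require each coarse line to be a fine line.

*Existence of coarse lines.* Add a layer of aperiodic tiles that must match except across the left edge of a coarse column and the lower edge of a coarse row. A periodic configuration must then contain a coarse line.

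Add a signal bit that is on in every cell of a coarse column. If it is on at $(i,j)$ and row $j+1$ is not coarse, require that it be on at $(i+1,j+1)$ and that column $i+1$ not be coarse. A coarse column now forces a coarse row, since otherwise the signal would reach the next coarse column. A second bit, with the transposed rule, gives the converse.

The coarse lines therefore divide the plane into squares of some side $r$, and the fine lattice has a mesh $m$ dividing $r$. These auxiliary layers allow every $r$. Indeed, we can repeat one $r\times r$ patch of an aperiodic tiling, and switch on each signal in the triangle on its side of the diagonal, the diagonal included.

*Computation.* Fix a deterministic Turing machine, with one right-infinite tape, that halts on the input $1^m$ exactly when $m\in\mathcal H$. In each coarse square, let the rows hold its successive configurations.

In the bottom row the head is on the first cell, and the input extends from that cell up to, but excluding, the next fine column. A halted configuration is repeated, and no running head may appear in the top row. These are local rules. The head cannot leave the square in $r-1$ steps, so the square can be filled exactly when the machine halts on $1^m$ within $r-1$ steps.

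Thus a periodic configuration with fine mesh $m$ exists if and only if $m\in\mathcal H$. Let $\mathcal T_1$ consist of the tiles on fine columns, and $\mathcal T_2$ of those on both a fine column and a fine row. ∎

**Lemma 4.5.** *For every recursively enumerable $\mathcal H$ there is a permutation problem, with two agreements left free, that has the following property. When these are set to $1/m$ and $1/m^2$, the problem has a solution if and only if $m\in\mathcal H$. In that case it has solutions of degree divisible by any given integer.*

*Proof.* Take the tile set of Lemma 4.4. A *tiled set* is a nonempty finite set $\Omega$ with commuting permutations $t_1,t_2$ and a tile at each point. The tile at $x$ must match the tiles at $xt_1$ and $xt_2$ as its right and upper neighbours.

Each orbit unfolds to a doubly periodic tiling, so it has densities $(1/m',1/m'^2)$ for some $m'\in\mathcal H$. If the densities on all of $\Omega$ are $(1/m,1/m^2)$, then $1/m'$ has mean $1/m$ and variance zero. Hence every $m'$ equals $m$. (Points on a convex curve are used in a similar way in [16].) Conversely, a periodic tiling descends to a finite torus. So a tiled set with these densities exists exactly when $m\in\mathcal H$.

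We now use the reduction of satisfiability to three-colouring [17]. For any Boolean formula, it gives a graph with a triangle $\{\mathrm{true},\mathrm{false},\mathrm{base}\}$ and, for each variable, a vertex adjacent to $\mathrm{base}$. A proper colouring of the triangle and these vertices extends to the whole graph exactly when the assignment it represents satisfies the formula.

Apply this to a formula whose variables encode a central tile, its right neighbour, its upper neighbour, and two further bits. The formula says that the tiles match, and that the $j$-th bit records whether the central tile is in $\mathcal T_j$.

For each vertex $p$ of the graph, consider a colouring $\chi_p:\Omega\to\{1,2,3\}$. Impose conditions of the form
$$\chi_p(x)=\chi_{p'}(xg)\quad\text{for a fraction }\alpha\text{ of the points }x\in\Omega,\tag{4.8}$$
as listed below for $j=1,2$.

| $p$ and $p'$ | $g$ | $\alpha$ |
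|---|---|---|
| the two ends of an edge | $1$ | $0$ |
| both equal to $\mathrm{true}$ | $t_j$ | $1$ |
| a variable of the $j$-th neighbour, and the corresponding central variable | $t_j$ | $1$ |
| the $j$-th further bit, and $\mathrm{true}$ | $1$ | $m^{-j}$ |

The first row gives a satisfying assignment at each $x$. The next two make these assignments describe a tiled set, and the last fixes its densities. Conversely, a tiled set with these densities gives such colourings, if we colour the triangle in the same way at every $x$.

The permutation problem has variables $t_1,t_2$ and $\pi_p$, with the equation $t_1t_2=t_2t_1$. For each condition (4.8), it has a further variable that equals $\pi_p^{-1}g\,\pi_{p'}$ and carries the agreement $\alpha$.

Given a solution, let $\chi_p(x)$ be the index of the third containing $x\pi_p$. These colourings satisfy (4.8), so $m\in\mathcal H$.

Conversely, start from colourings that satisfy (4.8). Replace $\Omega$ by $\Omega\times S_3$, let $t_1,t_2$ act on the first factor, and colour $(x,\varsigma)$ by $\varsigma(\chi_p(x))$. Each colouring now has three classes of equal size. In each condition (4.8), the three equal pairs of colours are equally frequent, and so are the six unequal pairs.

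Number the points, and choose $\pi_p$ to send the colour classes of $\chi_p$ to the corresponding thirds. This gives a solution. Starting from disjoint copies of $\Omega$ makes its degree divisible by any given integer. ∎

*Proof of Theorem 4.1(b).* Take the problem of Lemma 4.5 with agreements $1/m$ and $1/m^2$. Apply Lemma 4.3 with $T=6m^2$, and then Lemma 4.2. The resulting inequality $Q_m$ is computable from $m$, and its number of parties is independent of $m$. It is valid because its system has a real solution. Finally, $KQ_m$ has a contraction map if and only if the permutation problem has a solution of degree $6m^2K$. This happens for some $K$ if and only if $m\in\mathcal H$. ∎

## 5 Discussion

### 5.1 Generating HEIs from contraction maps

An algorithm for generating HEIs from contraction maps was proposed in [18], and its completeness was inferred from the main theorem of [7]. The property of having a multiple with a contraction map is preserved by addition, rescaling and cancellation. By part (b), a procedure built from these operations and from contraction maps must therefore miss some valid inequalities.

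By part (a), the inequalities with contraction maps nevertheless determine the HEC. A vector outside the cone violates some valid $Q$. It then violates $Q[k+\lceil8N\sqrt{Mk}\,\rceil,k]$ for all large $k$, and each of these has a contraction map.

### 5.2 Non-contraction maps and geometry

The argument in [7] assigns a very large weight to an edge that a given non-contraction map stretches. This makes the cuts built from that map heavier than the left-hand side. Those cuts only bound the right-hand side from above, so no violation follows.

A violating geometry exists exactly when no real map is a contraction, as in Theorem 2.1. The further obstruction to a Boolean map is combinatorial. In our examples it is the absence of permutations where doubly stochastic matrices exist.

### 5.3 The size of the error

For a valid $Q$, let $\varepsilon_Q(k)$ be the least nonnegative integer such that $Q[k+\varepsilon_Q(k),k]$ has a contraction map. We have shown that $\varepsilon_Q(k)=O(\sqrt k)$, and that it is undecidable whether $\varepsilon_Q$ ever vanishes. We do not know whether $\varepsilon_Q$ can be unbounded.

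The least number of parties at which undecidability occurs is also open. For up to five parties every facet has a contraction map [3, 4], so every valid inequality with integer coefficients has a multiple with one.
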